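\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,lmargin=2.5cm,rmargin=2.5cm,tmargin=3cm,bmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Almost isometric local retracts by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Quilis and Rueda Zoca that every infinite subset of a metric space lies in an almost isometric local retract of the same density character. The proof rests on the countability of $\mathbb Z^n$ and the triangle inequality, and it treats all density characters at once. It also yields the rich families of local retracts found by Candido, C\'uth and Smetana, and it adapts to almost isometric ideals in Banach spaces.
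\end{abstract}

\maketitle

\section{Introduction}

A Banach space may have very few complemented subspaces, but it always has many subspaces which look complemented to its finite-dimensional parts. Heinrich and Mankiewicz \cite{HM} showed by model-theoretic methods that every subspace can be enlarged, without raising its density character, to a locally complemented one. Sims and Yost \cite{SY} derived the same conclusion from a finite-dimensional lemma of Lindenstrauss \cite{Lin}. Abrahamsen \cite{Abr} then proved that the larger subspace can be taken to be an almost isometric ideal in the sense of \cite{ALN}.

For metric spaces, H\'ajek and Quilis \cite[Theorem 5.3]{HQ} obtained a result of this kind at the level of Lipschitz-free spaces. Quilis and Rueda Zoca \cite{QR} strengthened it to a statement about the metric spaces themselves. They defined almost isometric local retracts (Definition \ref{def:ai} below) and proved in \cite[Theorem 5.5]{QR} that every infinite subset $N$ of a metric space is contained in such a retract $S$ with $\dens(S)=\dens(N)$.

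Their proof begins with a metric form of Lindenstrauss' lemma, which uses compactness to produce a \emph{finite} set containing approximate copies of configurations of points. This requires the configurations to be bounded, uniformly separated and of bounded cardinality. The restrictions are lifted by an induction with varying parameters, by an auxiliary dense union of separated sets, and by a two-step lemma on dense subsets. That settles the separable case, and a transfinite induction gives the general one.

Candido, C\'uth and Smetana \cite[Theorem B]{CCS} gave a second proof and showed that the retracts can be chosen from an \emph{exceedingly rich family} (see Remark \ref{rem:rich}). They construct what they call a Skolem-like function, which already suffices for the theorem of \cite{QR}. They then pass to a rich family by a general transfer theorem \cite[Theorem C]{CCS}, proved there with suitable models, Lipschitz-free spaces and Toru\'nczyk's homeomorphism theorem.

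The aim of this note is to give a direct proof which needs none of this apparatus. The point is that a \emph{countable} set of approximate copies is just as useful as a finite one. Such a set is obtained by rounding distances, and it serves all finite configurations and all accuracies simultaneously (Lemma \ref{lem:count}). The accuracy can therefore be chosen at the very end, when the finite set to be retracted is known, and the construction has no parameters to adjust. The resulting proof of Theorem \ref{thm:main} uses no compactness, completeness, transfinite induction or logic. In two final remarks we recover \cite[Theorem B]{CCS} without the transfer theorem, and we adapt the argument to Banach spaces.

The ingredients have clear precedents. Encoding a configuration by its list of distances comes from \cite[Lemma 5.1]{HQ} and \cite[Lemma 5.2]{QR}, and the passage to the closure is a short form of the perturbation in \cite[Lemma 5.1]{QR}. Closing a set under the addition of witnesses is the classical argument behind the downward L\"owenheim--Skolem theorem (see \cite[Section 7]{BBHU} for metric structures), and it also underlies the Skolem-like functions of \cite{CCS}. Our contribution is only the reduction of the whole proof to the steps below.

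\section{Notation and preliminary results}

Throughout, $(M,d)$ is a metric space, not necessarily complete or bounded. Finite sets, including the empty set, are regarded as countable, and $\lfloor t\rfloor$ is the integer part of $t$. The notion under study is the following one from \cite[Definition 3.1]{QR}.

\begin{definition}\label{def:ai}
A set $S\subseteq M$ is an \emph{almost isometric local retract} (\emph{ai-local retract}) of $M$ if for each finite $E\subseteq M$ and each $\varepsilon>0$ some map $r\colon E\to S$ fixes all points of $E\cap S$ and satisfies
\[
|d(r(x),r(y))-d(x,y)|\leq\varepsilon\, d(x,y)\qquad (x,y\in E).
\]
\end{definition}

We write $\dens(N)$ for the least cardinality of a dense subset of $N$. Recall that $\dens(N)\leq\dens(S)$ whenever $N\subseteq S\subseteq M$ and $N$ is infinite. Indeed, given a dense subset $D$ of $S$, pick a point of $N$ in each ball $B(p,1/m)$, with $p\in D$ and $m\in\mathbb N$, that meets $N$. These points are dense in $N$, and there are at most $|D|$ of them because $D$ is infinite.

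The map $r$ above is injective when $\varepsilon<1$, so an infinite space has no finite ai-local retracts. The equality $\dens(S)=\dens(N)$ can therefore be required in general only for infinite $N$. For finite $N$ the correct conclusion is that $S$ is separable, as in \cite[Theorem 5.4]{QR}. Our statement covers both cases.

\section{Existence of ai-local retracts}

We need a single lemma.

\begin{lemma}\label{lem:count}
For every finite set $F\subseteq M$ there is a countable set $C(F)\subseteq M$ with the following property. Given any $x_1,\dots,x_n\in M$ and $\delta>0$, there are $y_1,\dots,y_n\in C(F)$ such that
\begin{equation}\label{eq:copy}
|d(y_i,y_j)-d(x_i,x_j)|<\delta\quad\text{and}\quad |d(y_i,a)-d(x_i,a)|<\delta
\qquad (i,j\leq n,\ a\in F).
\end{equation}
\end{lemma}

\begin{proof}
For $m,n\in\mathbb N$, sort the tuples $(x_1,\dots,x_n)\in M^n$ into classes according to the values of the finitely many integers
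\[
\lfloor m\,d(x_i,x_j)\rfloor,\qquad \lfloor m\,d(x_i,a)\rfloor\qquad (i,j\leq n,\ a\in F).
\]
There are countably many classes. Choose one tuple from each, and let $C(F)$ consist of the entries of all the chosen tuples, for all $m$ and $n$. Two tuples in the same class satisfy \eqref{eq:copy} as soon as $1/m\leq\delta$.
\end{proof}

\begin{theorem}[Quilis--Rueda Zoca]\label{thm:main}
Every subset $N$ of a metric space $M$ is contained in a closed ai-local retract $S$ of $M$ with $\dens(S)\leq\kappa:=\max\{\dens(N),\aleph_0\}$. In particular, $\dens(S)=\dens(N)$ if $N$ is infinite.
\end{theorem}

\begin{proof}
Take a dense subset $D_0$ of $N$ with $|D_0|\leq\kappa$, and put
\[
D_{k+1}=D_k\cup\bigcup\{C(F): F\subseteq D_k\text{ finite}\},\qquad D=\bigcup_{k\geq0}D_k,\qquad S=\overline{D}.
\]
Then $N\subseteq S$. A set of cardinality at most $\kappa$ has at most $\kappa$ finite subsets, so $\dens(S)\leq|D|\leq\kappa$. Every finite $F\subseteq D$ lies in some $D_k$, and hence $C(F)\subseteq D$.

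Let $E\subseteq M$ be finite and let $\varepsilon>0$. Choose $\delta>0$ with $3\delta\leq\varepsilon\,d(x,y)$ for all distinct $x,y\in E$. For each $e\in E\cap S$ pick $a_e\in D$ with $d(e,a_e)<\delta$, and let $F$ be the set of these points $a_e$. List $E\setminus S$ without repetitions as $x_1,\dots,x_n$, and take $y_1,\dots,y_n\in D$ satisfying \eqref{eq:copy}. Define $r\colon E\to S$ by $r(x_i)=y_i$ and $r(e)=e$ for $e\in E\cap S$. This map preserves the distances within $E\cap S$ and changes those within $E\setminus S$ by less than $\delta$. For the remaining pairs,
\[
|d(y_i,e)-d(x_i,e)|\leq|d(y_i,a_e)-d(x_i,a_e)|+2d(e,a_e)<3\delta .
\]
Thus $|d(r(x),r(y))-d(x,y)|<3\delta\leq\varepsilon\,d(x,y)$ for all distinct $x,y\in E$.
\end{proof}

The two remarks that follow are by-products of this proof.

\begin{remark}\label{rem:rich}
A family of closed subsets of an infinite metric space $M$ is called \emph{exceedingly rich} in \cite{CCS} if it satisfies two conditions:
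\begin{enumerate}
\item every $N\subseteq M$ lies in a member of density character $\max\{\dens(N),\aleph_0\}$;
\item the closure of the union of a nonempty up-directed subfamily is again a member.
\end{enumerate}
Theorem B of \cite{CCS} provides such a family consisting of ai-local retracts. In fact, the family of \emph{all} closed ai-local retracts will do.

Condition (1) is Theorem \ref{thm:main}. For (2), note that the second paragraph of its proof shows that $\overline D$ is an ai-local retract whenever $D$ has this property: for all finite $F\subseteq D$, all $x_1,\dots,x_n\in M$ and all $\delta>0$, condition \eqref{eq:copy} has a solution $y_1,\dots,y_n\in D$. Every ai-local retract has the property, as we see by applying Definition \ref{def:ai} to $E=F\cup\{x_1,\dots,x_n\}$ with $\varepsilon\diam(E)<\delta$ and setting $y_i=r(x_i)$. The property passes to up-directed unions because $F$ is finite, and (2) follows. For increasing chains, this stability already appears in the proof of \cite[Theorem 5.5]{QR}.
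\end{remark}

\begin{remark}\label{rem:linear}
The same scheme proves the following part of Abrahamsen's theorem \cite{Abr}, and with it the result of Heinrich and Mankiewicz. Every nonzero subspace $Y$ of a real Banach space $X$ lies in a closed subspace $Z$ with $\dens(Z)=\dens(Y)$ which is an almost isometric ideal. This means that for every finite-dimensional $E\subseteq X$ and every $\varepsilon>0$, some linear map $T\colon E\to Z$ fixes $E\cap Z$ pointwise and satisfies $\bigl|\|Tv\|-\|v\|\bigr|\leq\varepsilon\|v\|$ for all $v\in E$. (For treatments of this theorem by other methods, see \cite{CCS,Sme}.)

To a tuple $z\in X^n$ attach the function $p_z(\lambda)=\|\sum_i\lambda_iz_i\|$ on the unit ball of $\ell_1^n$. The continuous functions on this ball form a separable space in the supremum norm, so each set of them has a countable dense subset. Hence for every finite tuple $a$ in $X$ there is a countable set $C(a)\subseteq X$ with this property: for every finite tuple $x$ in $X$ and every $\delta>0$, some tuple $y$ in $C(a)$ of the same length satisfies $\|p_{(a,x)}-p_{(a,y)}\|_\infty<\delta$. Start from a dense subset of $Y$ of least cardinality and close it, as before, under $a\mapsto C(a)$ and under rational linear combinations. Call the result $D$, and put $Z=\overline D$.

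Given $E$ and $\varepsilon$, take a basis $(e,x)$ of $E$ whose first part $e$ is a basis of $E\cap Z$. There is $c>0$ with $p_{(e,x)}(\lambda)\geq c\|\lambda\|_1$ for all $\lambda$. Put $\delta=c\varepsilon/3$, choose a tuple $a$ in $D$ with $\|a_i-e_i\|<\delta$ for all $i$, and take $y$ in $C(a)$ as above. The triangle inequality gives $\|p_{(e,x)}-p_{(e,y)}\|_\infty<3\delta=c\varepsilon$. By homogeneity, the linear map $T$ sending $(e,x)$ to $(e,y)$ is as required.
\end{remark}

\end{document}
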